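# The Lai–Treil two weight theorem for paraproducts by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai and Treil characterized the two weight $L^p$ boundedness of martingale paraproducts, and of their $\ell^q$-valued versions, by testing conditions. We give a short proof for all exponents and arbitrary atomic filtrations. It uses no stopping times, Carleson embedding or Bellman function. The vector-valued theorem follows from summation by parts and the inequalities of Hölder and Doob, with each of the two testing conditions controlling one term of the discrete product rule. The constants are explicit, and optimal for $p\le q$.

## 1. The theorem

Let $\mathcal L_n$, $n\in\mathbb Z$, be countable measurable partitions of a measurable space, with $\mathcal L_{n+1}$ refining $\mathcal L_n$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by $\mathcal L_n$. Write $\mathcal L$ for the collection of all atoms, each labelled by its generation. For $J\in\mathcal L_n$, let $\mathcal L(J)$ consist of the atoms of generations $k\ge n$ contained in $J$. Those of generation $n+1$ are the *children* of $J$.

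Let $\mu,\nu$ be measures that are finite on atoms, and put
$$
\langle f\rangle_I=\frac1{\mu(I)}\int_I f\,d\mu,\qquad E_nf=\sum_{I\in\mathcal L_n}\langle f\rangle_I\mathbf 1_I,\qquad Mf=\sup_n|E_nf|.
$$
For each $I\in\mathcal L$, let $b_I$ be a function supported on $I$ and constant on each child of $I$. If $\mu(I)=0$, we set $\langle f\rangle_I=0$, as in [LT]. Such atoms do not contribute to the operators below, so we take $b_I=0$ for them and omit them from all sums.

Fix $1<p<\infty$ and $0<q<\infty$, and put $r=p/q$. A prime denotes the conjugate exponent. Define
$$
Pf=\Big(\sum_{I\in\mathcal L}|\langle f\rangle_I|^q\,|b_I|^q\Big)^{1/q}.
$$
In the notation of [LT], $\|Pf\|_{L^p(\nu)}$ is the norm of the generalized vector paraproduct $\Pi_\beta f$.

Let $A\in[0,\infty]$ be the best constant in $\|Pf\|_{L^p(\nu)}\le A\|f\|_{L^p(\mu)}$. Let $B$ and, when $r>1$, $B_*$ be the best constants such that, for all $J\in\mathcal L$,
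$$
\int_J\Big(\sum_{I\in\mathcal L(J)}|b_I|^q\Big)^{r}d\nu\le B^p\mu(J),\tag{T}
$$
$$
\int_J\Big(\sum_{I\in\mathcal L(J)}\frac{\mathbf 1_I}{\mu(I)}\int|b_I|^q\,d\nu\Big)^{r'}d\mu\le B_*^{r'}\nu(J).\tag{T*}
$$

**Theorem 1.**

(a) If $p\le q$, then $B\le A\le p'B$.

(b) If $p>q$, then $\max\{B^q,\ B_*/r'\}\le A^q\le r\,(p')^q\,(B^q+B_*)$.

For $q>1$, and apart from the values of the constants, this is the main result of Lai and Treil in its most general form [LT, Theorems 1.10 and 1.12]. Their theorems on scalar paraproducts follow from the case $q=2$; see Section 4.

The only nonelementary result used to prove Theorem 1 is Doob's inequality [Do]:
$$
\|Mf\|_{L^s(\mu)}\le s'\|f\|_{L^s(\mu)},\qquad 1<s<\infty.
$$

## 2. Earlier proofs and what is new

The difficult part of Theorem 1 is the upper bound in (b). Lai and Treil reduce it to a two weight theorem for "shifted" positive operators. They split the bilinear form of such an operator into two parts and run a different stopping construction for each. One construction is specially modified because $b_I$ is constant only on the children of $I$. The resulting sums are estimated by the Carleson embedding theorem. They obtain the necessity of (T\*) from the Rubio de Francia algorithm.

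Shorter arguments are known for special cases and for individual steps.

* When $q=1$ and each $b_I$ is constant on $I$, part (b) is the two weight theorem for positive dyadic operators. It is due to Nazarov, Treil and Volberg [NTV] for $p=2$, by a Bellman function, and to Lacey, Sawyer and Uriarte-Tuero [LSU] in general. The simplest proofs I know are Treil's [Tr] and Hytönen's proof by parallel stopping cubes [Hy, Theorem 6.1]. Recent versions for general filtrations adapt these stopping arguments; see [GL, Theorem E] and [Zh, Lemma 5.1].
* For $b_I$ constant on $I$ and general $q$, see Lai [La] and Hytönen and Li [HL]. The latter replace the Rubio de Francia algorithm by one application of the maximal operator. They invoke [LSU] for sufficiency.
* Culiuc [Cu] proved (a) by stopping cubes and Carleson embedding, with constant $\big(p(1+1/p)^{p+1}\big)^{1/p}p'$. For the related two weight maximal inequality, the sharp constant $p'$ is contained in a Bellman function result of Bañuelos and Osękowski [BO].

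**What is new is the proof of sufficiency.** The parallel stopping argument constructs two stopping families, proves their sparseness, regroups the sum according to pairs of stopping parents, and applies Carleson embedding. Here all of this is replaced by the identity
$$
F_nG_n-F_{n-1}G_{n-1}=F_n(G_n-G_{n-1})+G_{n-1}(F_n-F_{n-1})
$$
for two increasing sequences. The proof is therefore more elementary even for positive dyadic operators. The shift, which is the main complication in [LT], requires no extra argument, because the second term contains $G_{n-1}$ rather than $G_n$. The method also gives the optimal constant in (a).

Some ingredients are borrowed. Summation by parts against increasing adapted sequences is classical in martingale theory [Ga]. The first inequality in (8) is a standard starting point for estimating positive sums, used for example in [COV]. Estimates (6) and (7) are maximal inequalities of Sawyer's type [Sa], for which we give direct proofs. The proof that (T\*) is necessary is the argument of Hytönen and Li [HL, Section 2].

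## 3. Proof of Theorem 1

### 3.1. Notation for the upper bounds

Assume that the relevant testing constants are finite. Replacing some $b_I$ by zero preserves (T) and (T\*). By monotone convergence and a shift of the index, we may therefore assume that $b_I=0$ outside the generations $1,\dots,N$. Put
$$
a_n=\sum_{I\in\mathcal L_n}|b_I|^q,\qquad U_n=\sum_{k=n}^N a_k,\qquad V_n=\sum_{k=n}^N\sum_{I\in\mathcal L_k}\frac{\mathbf 1_I}{\mu(I)}\int|b_I|^q\,d\nu .
$$
The sequences $U_n$ and $V_n$ decrease in $n$, and $U_{N+1}=0$. For every $\mathcal F_n$-measurable $h\ge0$,
$$
\int hU_n^r\,d\nu\le B^p\int h\,d\mu,\tag{1}
$$
$$
\int hV_n^{r'}d\mu\le B_*^{r'}\int h\,d\nu\qquad(\text{if }r>1),\tag{2}
$$
$$
\int hU_n\,d\nu=\int hV_n\,d\mu.\tag{3}
$$
It suffices to check these for $h=\mathbf 1_J$ with $J\in\mathcal L_n$. Then (1) is (T), (2) is (T\*), and both sides of (3) equal $\sum_{I\in\mathcal L(J)}\int|b_I|^q\,d\nu$.

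Given $f\in L^p(\mu)$, define the increasing sequences
$$
F_n=\max_{1\le k\le n}|E_kf|^q,\qquad S_n=\sum_{k=1}^n a_kF_k,
$$
with $F_n=S_n=0$ for $n\le0$. Since $a_k$ is $\mathcal F_{k+1}$-measurable, **both $F_n$ and $S_{n-1}$ are $\mathcal F_n$-measurable**. By the definition of $P$ and Doob's inequality,
$$
(Pf)^p\le S_N^r,\qquad \int F_N^r\,d\mu\le (p')^p\|f\|_{L^p(\mu)}^p.\tag{4}
$$
It remains to bound $\int S_N^r\,d\nu$ in terms of $\int F_N^r\,d\mu$. Sums and maxima over $n$ below run from $1$ to $N$.

### 3.2. The upper bound for $p\le q$

Here $r\le1$. We have $S_{n-1}+F_nU_n=S_n+F_nU_{n+1}$, so the first sum below telescopes:
$$
S_N^r=\sum_n\Big[(S_{n-1}+F_nU_n)^r-(S_{n-1}+F_{n-1}U_n)^r\Big]\le\sum_n(F_n^r-F_{n-1}^r)\,U_n^r.
$$
The inequality is concavity: $(s+y)^r-(s+x)^r\le y^r-x^r$ for $s\ge0$ and $0\le x\le y$. Integrating and applying (1) to each term gives
$$
\int S_N^r\,d\nu\le B^p\int F_N^r\,d\mu.
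$$
By (4), $A\le p'B$.

### 3.3. The upper bound for $p>q$

Here $r>1$. Put $G_n=S_n^{r-1}$.

**Two maximal estimates.** If $0=x_0\le x_1\le\dots\le x_N$ and $u_1\ge\dots\ge u_N\ge0$, then
$$
\max_n x_nu_n\le\sum_n(x_n-x_{n-1})u_n,\tag{5}
$$
because $x_mu_m=\sum_{n\le m}(x_n-x_{n-1})u_m$ and $u_m\le u_n$ for $n\le m$.

Apply (5) with $x_n=F_n^r$ and $u_n=U_n^r$, integrate, and use (1) on each term. This gives
$$
\big\|\max_nF_nU_n\big\|_{L^r(\nu)}\le B^q\,\|F_N\|_{L^r(\mu)}.\tag{6}
$$
Do the same with the $\mathcal F_n$-measurable functions $x_n=G_{n-1}^{r'}$ and with $u_n=V_n^{r'}$, using (2). Since $G_{N-1}\le G_N$, this gives
$$
\big\|\max_nG_{n-1}V_n\big\|_{L^{r'}(\mu)}\le B_*\,\|G_N\|_{L^{r'}(\nu)}.\tag{7}
$$

**Summation by parts.** By convexity, $S_n^r-S_{n-1}^r\le r\,a_nF_nG_n$. Sum over $n$, and use $a_n=U_n-U_{n+1}$ and the product rule:
$$
\begin{aligned}
\frac1rS_N^r\le\sum_na_nF_nG_n&=\sum_nU_n\,(F_nG_n-F_{n-1}G_{n-1})\\
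&=\sum_nF_nU_n\,(G_n-G_{n-1})+\sum_nG_{n-1}U_n\,(F_n-F_{n-1}).
\end{aligned}\tag{8}
$$
Integrate with respect to $\nu$. In the last sum, $G_{n-1}(F_n-F_{n-1})$ is nonnegative and $\mathcal F_n$-measurable, so (3) lets us replace $U_n\,d\nu$ by $V_n\,d\mu$. The increments of $G_n$ and $F_n$ are nonnegative and add up to $G_N$ and $F_N$. Hence
$$
\begin{aligned}
\frac1r\int S_N^r\,d\nu&\le\int\big(\max_nF_nU_n\big)\,G_N\,d\nu+\int\big(\max_nG_{n-1}V_n\big)\,F_N\,d\mu\\
&\le(B^q+B_*)\,\|F_N\|_{L^r(\mu)}\,\|G_N\|_{L^{r'}(\nu)},
\end{aligned}
$$
by Hölder's inequality, (6) and (7).

Now $\|G_N\|_{L^{r'}(\nu)}=\|S_N\|_{L^r(\nu)}^{r-1}$. This is finite by (6), since $S_N\le N\max_nF_nU_n$. If it is zero, there is nothing to prove. Otherwise we divide by it and obtain
$$
\|S_N\|_{L^r(\nu)}\le r\,(B^q+B_*)\,\|F_N\|_{L^r(\mu)}.
$$
By (4), $A^q\le r(p')^q(B^q+B_*)$.

### 3.4. The lower bounds

We return to the untruncated family $(b_I)$ and assume $A<\infty$. Taking $f=\mathbf 1_J$ gives $B\le A$.

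Let $r>1$, fix $J$, and let $V$ be the sum in parentheses in (T\*). Given $0\le h\in L^r(\mu)$, put $f=(Mh)^{1/q}$. On each atom $I$ we have $f\ge\langle h\rangle_I^{1/q}$, so $\langle h\rangle_I\le\langle f\rangle_I^q$. Doob's inequality gives $\|f\|_{L^p(\mu)}^q\le r'\|h\|_{L^r(\mu)}$. Therefore
$$
\int_J hV\,d\mu=\int_J\sum_{I\in\mathcal L(J)}\langle h\rangle_I|b_I|^q\,d\nu\le\int_J(Pf)^q\,d\nu\le r'A^q\,\nu(J)^{1/r'}\|h\|_{L^r(\mu)},
$$
where the last step uses Hölder's inequality. Taking the supremum over $h$ of norm at most one gives $\|V\|_{L^{r'}(\mu)}\le r'A^q\nu(J)^{1/r'}$. Thus $B_*\le r'A^q$, and Theorem 1 is proved. $\qquad\blacksquare$

## 4. Scalar paraproducts

Suppose in addition that each $b_I$ is $\nu$-integrable with $\int b_I\,d\nu=0$. The main example is the family of martingale differences $b_I=\Delta_I^\nu b$ of a symbol $b$. The paraproduct is
$$
\pi_bf=\sum_{I\in\mathcal L}\langle f\rangle_I\,b_I.
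$$
Let $A_\pi$ be its norm from $L^p(\mu)$ to $L^p(\nu)$, and let $B_\pi$ be the best constant in
$$
\int_J\Big|\sum_{I\in\mathcal L(J)}b_I\Big|^p\,d\nu\le B_\pi^p\,\mu(J),\qquad J\in\mathcal L.
$$
A series that does not converge in $L^p(\nu)$ is assigned infinite norm. Let $B_*$ be the constant in (T\*) for $q=2$. We write $\asymp_p$ for comparability with constants depending only on $p$.

**Corollary 2** ([LT, Theorems 1.3 and 1.4]). If $1<p\le2$, then $A_\pi\asymp_pB_\pi$. If $2<p<\infty$, then $A_\pi\asymp_p\max\{B_\pi,B_*^{1/2}\}$.

The exponent $1/2$ is forced by homogeneity in $b$. It appears in [LT, Theorem 1.9] and is omitted by a misprint in [LT, Theorem 1.4].

*Proof.* As in [LT], we use Burkholder's square function inequality [Bu]. It states that a finite martingale difference sequence satisfies
$$
\Big\|\sum_n d_n\Big\|_p\asymp_p\Big\|\Big(\sum_n|d_n|^2\Big)^{1/2}\Big\|_p,\qquad 1<p<\infty.
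$$
Let $\lambda_I$ be scalars, only finitely many of them nonzero. Apply the inequality to $d_n=\sum_{I\in\mathcal L_n}\lambda_Ib_I$ on each atom of the earliest generation involved. This gives
$$
\Big\|\sum_I\lambda_Ib_I\Big\|_{L^p(\nu)}\asymp_p\Big\|\Big(\sum_I|\lambda_Ib_I|^2\Big)^{1/2}\Big\|_{L^p(\nu)}.\tag{9}
$$
This extends to arbitrary families $(\lambda_I)$. If the right side is finite, then (9) for finite sums and dominated convergence show that the series converges unconditionally in $L^p(\nu)$. If the series converges, then (9) passes to the limit, by monotone convergence on the right.

Take $q=2$. The choice $\lambda_I=\langle f\rangle_I$ gives $A_\pi\asymp_pA$. The choice $\lambda_I=1$ for $I\in\mathcal L(J)$, and $\lambda_I=0$ otherwise, gives $B_\pi\asymp_pB$. Now apply Theorem 1. $\qquad\blacksquare$

## 5. Remarks

**Atoms as sets.** Lai and Treil also use a "geometric" convention, in which a set belonging to several generations is counted only once. This is a special case of our setting. Attach $b_I$ to the last generation containing $I$, or to any one generation containing $I$ if there is no last one. Give the other copies of $I$ the zero function. The operator is unchanged. Each labelled testing sum is either the corresponding geometric sum or zero, and every geometric sum occurs. So the testing constants are unchanged too.

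**Positive operators.** Let $\alpha_I\ge0$ be supported on $I$ and constant on its children. Consider the shifted positive operator
$$
Tf=\sum_I\Big(\int_If\,d\mu\Big)\alpha_I
$$
of [LT, Section 4]. With $q=1$ and $b_I=\mu(I)\alpha_I$, conditions (T) and (T\*) are the local testing conditions for $T$ and its adjoint. Section 3.3 gives
$$
\|T\|_{L^p(\mu)\to L^p(\nu)}\le pp'\,(B+B_*).
$$
This includes the bilinear embedding theorem of [NTV] and the $L^p\to L^p$ case of [LSU].

**The constant $p'$ in (a) is optimal for every $q\ge p$.** Let $\mu=\nu$ be Lebesgue measure on $(0,\infty)$ and fix $0<\theta<1$. Put
$$
I_n=(0,\theta^n],\qquad \mathcal L_n=\{I_n\}\cup\{I_k\setminus I_{k+1}:k<n\}.
$$
Let $b_{I_n}=\mathbf 1_{I_n\setminus I_{n+1}}$, and let all other $b_I$ vanish. Then $B=1$. Take $f(x)=x^{-\gamma}\mathbf 1_{(0,1]}(x)$ with $0<\gamma<1/p$. On $I_n\setminus I_{n+1}$, for $n\ge0$,
$$
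Pf=\frac{\theta^{-n\gamma}}{1-\gamma}\ge\frac{\theta^{\gamma}}{1-\gamma}\,f.
$$
Hence $A\ge\theta^\gamma/(1-\gamma)$, which tends to $p'$ as $\theta\to1$ and $\gamma\to1/p$. No optimality is claimed for the constants in (b).
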